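\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Universality and optimal cost of protocol-induced transformations on Dicke states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two measurement-based protocols, which add a qubit to a totally symmetric state or remove one from it, are known to generate the Weyl algebra $W(2)$. Generating this algebra requires sums, whereas running the protocols only gives products. It is shown that products suffice: up to normalization, every nonzero linear map from the symmetric states of $n$ qubits to those of $m$ qubits is induced exactly by a sequence of fewer than $(n+2)(m+2)$ protocols. For a generic map, the minimal number is exactly $n+m+2\lceil nm/2\rceil$. The best success probability for a generic unitary gate is found to be $\exp[-\Theta(n\log n)]$. The results on the number of protocols also hold for $q$-Dicke states. For qudits, universality is established with a number of protocols that is optimal up to an absolute constant.
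\end{abstract}

\noindent\textbf{Keywords:} Dicke states, quantum protocols, Weyl algebra, universality, lattice paths.\\
\noindent\textbf{MSC classes:} {\tt 81P65}, {\tt 81V72}, {\tt 16S32}, {\tt 15A23}.

\section{Introduction}

The Dicke state $\ket{D_n^i}$ is the uniform superposition of the $n$-bit strings $\omega$ of Hamming weight $|\omega|=i$,
\begin{equation}
\ket{D_n^i}=\binom{n}{i}^{-1/2}\sum_{|\omega|=i}\ket{\omega},\qquad i=0,1,\dots,n.
\end{equation}
These vectors form an orthonormal basis of the space $\D_n$ of permutation-invariant states of $n$ qubits. They originate in the theory of superradiance \cite{dicke}, and much work has gone into preparing them \cite{bartschi,luo} and converting them into one another \cite{kobayashi}.

Bernard and Vinet \cite{BV} considered two elementary protocols, one that removes a qubit and one that adds a qubit, and asked which operations they enable. They showed that the induced maps generate the Weyl algebra $W(2)$, and that one addition combined with one removal gives, up to a constant term, an element of the complexification of $\mathfrak{su}(2)$. They also showed that additions prepare any symmetric state from the vacuum. An algebra is however closed under linear combinations, and a device that runs the protocols can only compose them. The dynamical algebra therefore does not tell which transformations can be carried out, nor at what cost. The present paper answers these two questions. All linear maps turn out to be attainable, and a generic one is attained with exactly as many steps as a count of parameters requires.

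The closest related results come from quantum optics, where the two protocols correspond to photon subtraction and addition. Clausen, Kn\"oll and Welsch \cite{clausen} approach general multimode operators by using entangled ancillas to form sums of monomials. Fiur\'a\v{s}ek \cite{fiurasek} obtains polynomials in the photon number from coherent superpositions of addition and subtraction sequences. No such mechanism for sums is assumed here. Kopylov et al.\ \cite{kopylov} and Aralov et al.\ \cite{aralov} do work with sequences of additions followed by subtractions or projections, for the purpose of preparing states. Universality on $\D_n$ is also known for unitary evolutions with quadratic spin Hamiltonians (see \cite{heib} for a recent treatment), and optimal orders for non-Gaussian gate counts have been found for dual-rail qubits with free ancillary modes \cite{wei}. These last results rely on resources that the two protocols do not provide.

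The paper is organized as follows. Section \ref{sec:2} recalls the protocols and states the results. In Section \ref{sec:3}, the optimal number of steps is obtained with the help of lattice paths. Section \ref{sec:4} gives a second, explicit construction and determines the order of the best success probability. Section \ref{sec:5} treats $q$-Dicke states and qudits, the two extensions proposed in \cite{BV}. Section \ref{sec:6} presents some applications and Section \ref{sec:7} concludes. Appendix \ref{app:A} contains an estimate, and Appendix \ref{app:B} a factorization of truncated polynomials.

\section{General framework: sequences of protocols}\label{sec:2}

The two protocols of \cite{BV} act on a symmetric state in the following way.
\begin{itemize}
\item \textit{Protocol 1 (Removal):} One qubit is measured in a chosen basis and discarded. The run is kept if the outcome corresponds to the bra $\alpha\bra{0}+\beta\bra{1}$.
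\item \textit{Protocol 2 (Addition):} A qubit in the state $\gamma\ket{0}+\delta\ket{1}$ is appended and the total angular momentum is measured. The run is kept if its value is maximal, that is, if the system is projected on the symmetric subspace.
\end{itemize}
We identify $\D_n$ with the space of forms (homogeneous polynomials) of degree $n$ in two variables through
\begin{equation}\label{eq:poly}
\ket{D_n^i}=\frac{x^{n-i}y^i}{\sqrt{i!\,(n-i)!}}.
\end{equation}
The computation in \cite[Section 4]{BV} then says that the Kraus operators of the successful outcomes are $P_1/\sqrt{\nu}$ and $P_2/\sqrt{\nu}$, with
\begin{equation}\label{eq:P}
P_1(\alpha,\beta)=\alpha\,\partial_x+\beta\,\partial_y,\qquad P_2(\gamma,\delta)=\gamma x+\delta y.
\end{equation}
Here $(\alpha,\beta)$ and $(\gamma,\delta)$ are unit vectors, and $\nu$ is the larger of the numbers of qubits before and after the step. Note that $P_1(\alpha,\beta)^\dagger=P_2(\alpha^*,\beta^*)$.

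We call \textit{word of length $L$} a nonzero multiple of a product of $L$ operators \eqref{eq:P}. For a nonzero linear map $T:\D_n\to\D_m$, let $\ell(T)$ be the least length of a word whose restriction to $\D_n$ equals $T$. A property is \textit{generic} if it holds outside a proper algebraic subset. As the unitary group is Zariski dense in the space of matrices, a generic property of operators on $\D_n$ holds for Haar-almost every unitary.

A lower bound on $\ell(T)$ is readily obtained. For each of the finitely many orderings of additions and removals, the words of length $L$ depend on $L$ points of the projective line and on one scalar. They thus lie in an algebraic set of dimension at most $L+1$, while the maps $\D_n\to\D_m$ form a space of dimension $(n+1)(m+1)$. Since $L$ must also have the parity of $n+m$, a generic $T$ satisfies
\begin{equation}\label{eq:L0}
\ell(T)\ \geq\ L_0:=n+m+2\left\lceil \frac{nm}{2}\right\rceil .
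\end{equation}
The following will be proved.
\begin{itemize}
\item \textit{Result 1 (Universality and optimal length):} Every nonzero linear map $T:\D_n\to\D_m$ is induced by a word, and
\begin{equation}\label{eq:R1}
\ell(T)=L_0\quad\text{for generic }T,\qquad \ell(T)<(n+2)(m+2)\quad\text{for all }T\neq0.
\end{equation}
Both are achieved with all additions performed before all removals. The same holds for $q$-Dicke states with $q>0$.

\item \textit{Result 2 (Success probability):} For a unitary $U$ on $\D_n$, $n\geq1$, let $p(U)$ be the supremum of the success probabilities of all words that induce $U$, whatever their length. There is an absolute constant $C$ such that
\begin{equation}\label{eq:R2}
(Cn)^{-12n}\ \leq\ p(U)\ \leq\ (1+n/2)^{-n}.
\end{equation}
The lower bound holds for every $U$ and the upper bound for almost every $U$.

\item \textit{Result 3 (Qudits):} For qudits of any dimension $d\geq2$, let $\Delta_n=\binom{n+d-1}{n}$ be the dimension of the symmetric subspace $\D_n$. A map $T:\D_n\to\D_m$ then satisfies
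\begin{equation}\label{eq:R3}
\frac{\Delta_n\Delta_m-1}{d-1}\ \leq\ \ell(T)\ \leq\ 400\,\frac{\Delta_n\Delta_m}{d}.
\end{equation}
The lower bound holds for generic $T$ and the upper bound for all $T\neq0$.
\end{itemize}
Throughout, $(z)_k=z(z+1)\cdots(z+k-1)$ is the Pochhammer symbol.

\section{Words of optimal length and lattice paths}\label{sec:3}

This section establishes \eqref{eq:R1} for ordinary Dicke states. We compute the matrix of a word made of $s$ additions followed by $r$ removals. Its entries are bilinear in the parameters, and we exhibit a limit in which they become linear.

\subsection{The transformation induced by additions followed by removals}

Let $N=n+s=m+r$ and consider the map from $\D_n$ to $\D_m$ given by
\begin{equation}
W(f,g)=\Big(\sum_{i=0}^r f_i\,\partial_x^{r-i}\partial_y^{i}\Big)\Big(\sum_{j=0}^s g_j\,x^{s-j}y^j\Big),
\end{equation}
where the second factor acts by multiplication. Every nonzero binary form is a product of linear forms, a fact that underlies the Majorana representation \cite{majorana} and the state preparation of \cite{BV}. Hence $W(f,g)$ is a word of length $r+s$ whenever $f,g\neq0$.

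As coordinates of a map $T:\D_n\to\D_m$, we take the numbers
\begin{equation}
T_{ab}=\partial_x^{m-a}\partial_y^a\,T(x^{n-b}y^b),\qquad 0\leq a\leq m,\quad 0\leq b\leq n.
\end{equation}
One finds at once that
\begin{equation}\label{eq:Wab}
W(f,g)_{ab}=\sum_{j-i=a-b} f_i\,g_j\,w(j+b),\qquad w(\kappa)=\kappa!\,(N-\kappa)!\,.
\end{equation}
We view the pairs $(a,b)$ as the cells of a rectangular board and call $k=a-b$ the \textit{height} of a cell. For $-n\leq k\leq m$, the cells of height $k$ have $b_0\leq b\leq b_1$, with $b_0=\max(0,-k)$ and $b_1=\min(n,m-k)$. Their number is $\mu_k=b_1-b_0+1$. The only property of $w$ that will be needed is
\begin{equation}\label{eq:rank}
\det\big[w(j+b)\big]_{j\in J,\ b_0\leq b\leq b_1}\neq0\qquad\text{for every }J\subset\{0,\dots,s\}\text{ with }|J|=\mu_k.
\end{equation}
To verify it, write $w(\kappa+1)/w(\kappa)=A(\kappa)/B(\kappa)$ with $A(\kappa)=\kappa+1$ and $B(\kappa)=N-\kappa$. Up to a nonzero factor that does not depend on $b$, the entry $w(j+b)$ equals
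\begin{equation}\label{eq:h}
h_b(j)=\prod_{c=b_0}^{b-1}A(j+c)\prod_{c=b}^{b_1-1}B(j+c),
\end{equation}
which is a polynomial of degree $\mu_k-1$ in $j$. At $j=-b-1$, the polynomial $h_b$ is nonzero while every $h_{b'}$ with $b'>b$ vanishes. The $h_b$ are thus a basis of the polynomials of degree less than $\mu_k$. Their values at $\mu_k$ distinct points then form an invertible matrix, which is \eqref{eq:rank}.

\subsection{Staircases}

A \textit{staircase} $\Sigma$ of length $r+s$ is a lattice path from $(i,j)=(0,0)$ to $(r,s)$ in which each step increases $i$ or $j$ by one. It is determined by the successive heights $j-i$ of its vertices, which form a walk from $0$ to $m-n$ with steps $\pm1$. Conversely, every such walk defines a staircase with $s-r=m-n$. Let $v_k$ be the number of vertices of $\Sigma$ at height $k$. We shall use two staircases:
\begin{align}
&\text{one of length } L_0, &&\text{with } v_k\geq\mu_k\text{ for } -n\leq k\leq m; \label{eq:st1}\\
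&\text{one of length at most } L_0+n+m+2, &&\text{with } v_k\geq\mu_k+1\text{ for } -n\leq k\leq m. \label{eq:st2}
\end{align}

The heights of two cells that share a side differ by $\pm1$. For \eqref{eq:st1}, it is therefore enough to walk on the board from $(0,0)$ to $(m,n)$ in $L_0$ steps while visiting every cell. If $n$ is even, we sweep the columns $b=0,\dots,n$ in alternating directions. If $m$ is even, we do the same with the rows. This takes $(n+1)(m+1)-1=L_0$ steps. If both are odd, we sweep the first $n-1$ columns, and then sweep the last two columns row by row starting from $(0,n-1)$. This ends at $(m,n-1)$, and one more step leads to $(m,n)$, for a total of $(n+1)(m+1)=L_0$ steps.

For \eqref{eq:st2}, we insert in this walk of heights one detour $k\to k+1\to k$ for each $k=-n,-n+2,\dots$ not exceeding $m$. Every height from $-n$ to $m$ gains a visit, and at most $n+m+2$ steps are added.

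\subsection{Reduction to a linear problem}

We now concentrate the rank-one matrix $(f_ig_j)$ on a staircase. The limit used for this is the classical degeneration attached to the staircase triangulation of a product of two simplices (see \cite{sturmfels}). Related degenerations were applied by Draisma \cite{draisma} to dimensions of secant varieties.

Attach a nonzero complex number $z_{ij}$ to each vertex of $\Sigma$ and let $\tau\neq0$. Each step of $\Sigma$ brings in exactly one new value of $i$ or of $j$. The conditions
\begin{equation}
f_0=1,\qquad \tau^{(j-i)^2}f_i\,g_j=z_{ij}\quad\text{for }(i,j)\in\Sigma
\end{equation}
thus determine each $f_i$ and each $g_j$ as an integer power of $\tau$ times a Laurent monomial in $z$. For all $(i,j)$, we can then write
\begin{equation}
\tau^{(j-i)^2}f_i\,g_j=\tau^{e_{ij}}Z_{ij}(z),
\end{equation}
where $Z_{ij}$ is a Laurent monomial. On $\Sigma$, one has $e_{ij}=0$ and $Z_{ij}=z_{ij}$.

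The exponent $e_{ij}$ is the sum of $(j-i)^2$, a function of $i$ and a function of $j$. If $i_j$ denotes the value of $i$ at which $\Sigma$ passes from $j$ to $j+1$, it follows that
\begin{equation}\label{eq:diff}
e_{i,j+1}-e_{ij}=2(i_j-i).
\end{equation}
Fix $i$, and let $j_-\leq j\leq j_+$ be the range for which $(i,j)\in\Sigma$. We have $i_j>i$ for $j\geq j_+$ and $i_j<i$ for $j<j_-$. By \eqref{eq:diff}, $e_{ij}$ increases strictly as $j$ moves away from this range in either direction. Hence $e_{ij}>0$ outside $\Sigma$.

All the terms in \eqref{eq:Wab} have $j-i=a-b$. The map $F$ with components
\begin{equation}\label{eq:F}
F(z,\tau)_{ab}:=\tau^{(a-b)^2}W(f,g)_{ab}=\sum_{j-i=a-b}\tau^{e_{ij}}Z_{ij}(z)\,w(j+b)
\end{equation}
therefore extends holomorphically to $\tau=0$, where it is linear in $z$:
\begin{equation}\label{eq:F0}
F(z,0)_{ab}=\sum_{(i,j)\in\Sigma,\ j-i=a-b} z_{ij}\,w(j+b).
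\end{equation}
This linear map is a direct sum of $\mu_k\times v_k$ blocks, one for each height. Distinct vertices of the same height have distinct values of $j$. By \eqref{eq:rank}, any $\mu_k$ columns of the $k$-th block are linearly independent.

\subsection{Generic and arbitrary transformations}

Take first the staircase \eqref{eq:st1}. The map \eqref{eq:F0} is then onto. At any fixed $z$, the differential of $F(\cdot,\tau)$ remains onto for small $\tau\neq0$. For such a $\tau$, the maps $F$ and $W$ differ by an invertible rescaling of the coordinates, so the image of the polynomial map $(f,g)\mapsto W(f,g)$ has nonempty interior. This image is constructible by Chevalley's theorem, and it consequently contains a nonempty Zariski open set. Together with \eqref{eq:L0}, this proves that $\ell(T)=L_0$ for generic $T$.

Take now the staircase \eqref{eq:st2}. Each column of each block is a linear combination of the other columns, so the kernel of \eqref{eq:F0} lies in no coordinate hyperplane. It thus contains a point $z^0$ whose coordinates are all nonzero. At $(z^0,0)$, the map $F$ vanishes and its differential with respect to $z$ is onto. By the implicit function theorem, there is an $\eta>0$ such that $F(z,\tau)=T'$ has a solution $z$ whenever $|\tau|<\eta$ and $\|T'\|<\eta$. Fixing one such $\tau\neq0$, we see from \eqref{eq:F} that the image of $W$ contains a neighbourhood of $0$. Since this image is stable under multiplication by scalars, it is the whole space. Every $T\neq0$ therefore satisfies
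\begin{equation}
\ell(T)\leq L_0+n+m+2\leq(n+2)(m+2)-1,
\end{equation}
which completes the proof of \eqref{eq:R1}.

\section{Success probability of protocol-induced gates}\label{sec:4}

We turn to Result 2. The upper bound comes from a trade-off between length and success probability. The lower bound comes from an explicit construction, which only requires solving Vandermonde systems and factoring binary forms.

\subsection{An upper bound}

Suppose that $L$ steps with Kraus operators $K_1,\dots,K_L$ induce a unitary $U$ on $\D_n$. Up to a phase, $K_L\cdots K_1=\sqrt{p}\,U$, and $p$ is the success probability for every input. The length $L$ is even. The number of qubits never falls below $n$, because $U$ has rank $n+1$.

For an addition from $\nu-1$ to $\nu$ qubits, $K_t^\dagger K_t$ is conjugate under a rotation to $(x\partial_x+1)/\nu$. Its eigenvalues are $1-j/\nu$ with $0\leq j<\nu$. A removal is the adjoint of an addition and has the same nonzero singular values. The product of the $n+1$ largest singular values of an operator is the norm of its $(n+1)$-th exterior power, and is thus submultiplicative. Denoting by $\nu_t$ the value of $\nu$ at step $t$, we get
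\begin{equation}
p^{\,n+1}\leq\prod_{t=1}^L\prod_{j=0}^n\Big(1-\frac{j}{\nu_t}\Big)\leq\exp\Big(-\frac{n(n+1)}{2}\sum_{t=1}^L\frac1{\nu_t}\Big).
\end{equation}
The sequence begins and ends with $n$ qubits, so $\nu_t\leq n+\min(t,L+1-t)$ and
\begin{equation}\label{eq:trade}
p\leq\exp\Big(-n\sum_{t=1}^{L/2}\frac{1}{n+t}\Big)\leq\Big(1+\frac{L}{2n+2}\Big)^{-n}.
\end{equation}
For almost every $U$, \eqref{eq:L0} forces $L\geq n(n+2)$. The upper bound in \eqref{eq:R2} follows.

\subsection{Triangular words}\label{sec:tri}

Set $M=2n+1$ and $\lambda(j)=(j+1)_M$. Consider the word $S=S_n\cdots S_1S_0$ of length $2M(n+1)$, where
\begin{equation}
S_t=\partial_x^M\Big(\sum_{k=0}^M c_{t,k}\,x^{M-k}y^k\Big),\qquad c_{t,0}=1.
\end{equation}
Each $S_t$ commutes with multiplication by $y$ and sends $x^j$ to $\sum_{k\leq j}c_{t,k}\lambda(j-k)x^{j-k}y^k$, with $c_{t,k}=0$ for $k>M$. Hence
\begin{equation}\label{eq:S}
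S\,x^j=\sum_{k=0}^{j}\lambda(j-k)^{n+1}R_k(j)\,x^{j-k}y^k,
\end{equation}
where
\begin{equation}\label{eq:Rk}
R_k(j)=\sum_{k_0+\dots+k_n=k}\ \prod_{t=0}^n c_{t,k_t}\,\frac{\lambda(j-k_0-\dots-k_t)}{\lambda(j-k)}.
\end{equation}
For $1\leq k\leq M$, we separate the terms in which a single $k_t$ is nonzero:
\begin{equation}\label{eq:vdm}
R_k(j)=\sum_{t=0}^n c_{t,k}\,\rho_k(j)^t+Q_k(j),\qquad \rho_k(j)=\frac{\lambda(j)}{\lambda(j-k)}.
\end{equation}
The remainder $Q_k(j)$ only involves the $c_{t,k'}$ with $k'<k$. The nodes $\rho_k(j)$, $j\geq k$, are distinct because
\begin{equation}\label{eq:gap}
\frac{\rho_k(j)}{\rho_k(j+1)}=1+\frac{kM}{(j+M+1)(j+1-k)}>1.
\end{equation}
We can thus solve \eqref{eq:vdm} for the $c_{t,k}$ by Lagrange interpolation, taking $k=1,\dots,M$ in turn. In conclusion, \textit{for all $k=1,\dots,M$ simultaneously, the values of $R_k$ can be prescribed freely at up to $n+1$ integers $j\geq k$.}

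\subsection{A lower bound}

In view of \eqref{eq:trade} and its derivation, the steps should be performed when many qubits are present. We take $N=M^2$ and consider the word
\begin{equation}\label{eq:explicit}
W=\partial_x^{N-M}\,\partial_y^{n+1}\,S\,x^{N-n}
\end{equation}
on $\D_n$. Its length is $2(N-n)+2M(n+1)\leq12(n+1)^2$. By \eqref{eq:P}, the corresponding Kraus operator is
\begin{equation}
K=\theta\,\frac{n!}{N!}\,\lambda(N)^{-n-1}\,W,\qquad \theta=\prod_\zeta(1+|\zeta|^2)^{-1/2},
\end{equation}
where the product runs over the $M(n+1)$ linear factors $x+\zeta y$ of the forms appearing in $S_0,\dots,S_n$.

When $W$ acts on $x^{n-b}y^b$, the $k$-th term of \eqref{eq:S} survives the final derivatives only if $b+k=a+n+1$ with $0\leq a\leq n$. In particular $1\leq k\leq M$. With the normalization \eqref{eq:poly}, one finds
\begin{equation}\label{eq:Kab}
\bra{D_n^a}K\ket{D_n^b}=\theta\,\Gamma_{ab}\,R_{a-b+n+1}(N-b),\qquad
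\Gamma_{ab}=\Big(\frac{\lambda(N-a-n-1)}{\lambda(N)}\Big)^{n+1}\frac{\sqrt{\binom na\binom nb}}{\binom{N}{a+n+1}}.
\end{equation}
For $0\leq i\leq M$, we have $\lambda(N-i)/\lambda(N)\geq(1-1/M)^M\geq1/4$ and $\binom Ni\leq(eM)^M$. It follows that
\begin{equation}
\Gamma_{ab}\geq\Gamma:=4^{-n-1}(eM)^{-M}.
\end{equation}

It is shown in Appendix \ref{app:A} that $\theta\geq e^{-2}$ as soon as all the values $R_k(N-b)$, with $1\leq k\leq M$ and $0\leq b\leq n$, are at most $\varepsilon$ in modulus, where
\begin{equation}\label{eq:eps}
\varepsilon=\frac{1}{4C_1^2C_2},\qquad C_1=\frac{(34M^3)^n}{n!},\qquad C_2=e^{2n+2}M^4.
\end{equation}
Given a unitary $U$, we prescribe
\begin{equation}
R_{a-b+n+1}(N-b)=\varepsilon\,\frac{\Gamma}{\Gamma_{ab}}\,\bra{D_n^a}U\ket{D_n^b}
\end{equation}
and set the other values $R_k(N-b)$, $1\leq k\leq M$, to zero. Then \eqref{eq:Kab} gives $K=\theta\varepsilon\Gamma\,U$ exactly. Both $C_1$ and $1/\Gamma$ are at most $n^{2n}e^{O(n)}$, while $C_2=e^{O(n)}$. The success probability is therefore
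\begin{equation}
(\theta\varepsilon\Gamma)^2\geq n^{-12n}e^{-O(n)},
\end{equation}
which is the lower bound in \eqref{eq:R2}.

\section{Generalized Dicke states}\label{sec:5}

We now complete Result 1 by treating the $q$-deformed case, and then prove Result 3.

\subsection{$q$-Dicke states}

Let $q>0$, $q\neq1$. Up to normalization and to the convention $q\leftrightarrow q^{-1}$, the $q$-Dicke states \cite{li,raveh} are
\begin{equation}
\ket{\tilde D_n^i}=\sum_{|\omega|=i}q^{\omega_1+2\omega_2+\dots+n\omega_n}\ket{\omega}.
\end{equation}
They satisfy
\begin{equation}\label{eq:split}
\ket{\tilde D_{n+s}^\kappa}=\sum_{b+j=\kappa}q^{nj}\,\ket{\tilde D_n^b}\otimes\ket{\tilde D_s^j}.
\end{equation}
In this setting, Protocol 1 measures the last qubit. Protocol 2 appends a qubit in last position and projects on the span of the $q$-Dicke states. The count leading to \eqref{eq:L0} is unchanged.

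Add $s$ qubits in the product state $\ket{v}$, and then remove $r$ qubits with the product bra $\bra{u}$. By \eqref{eq:split}, the successive projections are nested, and only the last one, on $N=n+s$ qubits, matters. The same relation shows that the coefficient of $\ket{\tilde D_m^a}$ in the image of $\ket{\tilde D_n^b}/\|\tilde D_n^b\|^2$ is the sum in \eqref{eq:Wab}, now with
\begin{equation}
f_i=q^{mi}\langle u|\tilde D_r^i\rangle,\qquad g_j=q^{nj}\langle\tilde D_s^j|v\rangle,\qquad w(\kappa)=\|\tilde D_N^\kappa\|^{-2}.
\end{equation}
Since $\sum_j\langle\tilde D_s^j|v\rangle x^{s-j}y^j=\prod_{l=1}^s(\gamma_lx+q^l\delta_ly)$, the nonzero vector $g$ is arbitrary up to scale, and so is $f$. The $q$-binomial theorem gives $w(\kappa+1)/w(\kappa)=A(\kappa)/B(\kappa)$ with
\begin{equation}
A(\kappa)=q^{-2\kappa-2}-1,\qquad B(\kappa)=1-q^{2N-2\kappa}.
\end{equation}
These functions are affine in $q^{-2\kappa}$, and their only real zeros are $\kappa=-1$ and $\kappa=N$ respectively. The proof of \eqref{eq:rank} thus applies, with \eqref{eq:h} regarded as a polynomial in $q^{-2j}$. The rest of Section \ref{sec:3} used only \eqref{eq:Wab} and \eqref{eq:rank}, so \eqref{eq:R1} holds for $q$-Dicke states.

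\subsection{Elementary transformations of qudit Dicke states}

For qudits, Protocol 1 measures one qudit, and Protocol 2 appends one and projects on the symmetric subspace. As in \eqref{eq:poly}, $\D_n$ becomes the space of forms of degree $n$ in $x_1,\dots,x_d$, with orthonormal basis $\prod_i x_i^{n_i}/\sqrt{n_i!}$. Contraction of one tensor factor is then a derivative and symmetrization is a product, so the protocols induce $\sum_i\alpha_i\partial_i$ and $\sum_i\gamma_ix_i$.

Each step now carries $d-1$ parameters, which gives the lower bound in \eqref{eq:R3}. For $d=2$, the upper bound follows from \eqref{eq:R1}. For $d\geq3$, forms no longer split into linear factors and another construction is needed. We shall use the inequality
\begin{equation}\label{eq:dim}
(n+1)^2\leq6\Delta_n/d,\qquad n\geq1,\quad d\geq3,
\end{equation}
which holds for $d=3$ and persists because $\Delta_n/d$ is nondecreasing in $d$. Three families of operators on $\D_n$, $n\geq1$, will be built in turn.

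\textit{Functions of one occupation number.} Write $x=x_1$ and $y=x_2$, the other variables being spectators. In Section \ref{sec:tri}, prescribe $R_k(j)=0$ for $n+1\leq j\leq2n+1$ and $1\leq k\leq j$, except for $k=n+1$ where the values are left at our disposal. For $i,l\leq n$, equation \eqref{eq:S} gives
\begin{equation}
\big(\partial_y^{n+1}S\,x^{n+1}\big)\,x^iy^l=\chi(i)\,(l+1)_{n+1}\,x^iy^l,\qquad \chi(i)=\lambda(i)^{n+1}R_{n+1}(i+n+1),
\end{equation}
since $\partial_y^{n+1}$ annihilates the term $k=0$. The function $\chi$ is arbitrary and the word has length $4(n+1)^2$. Exchanging $x$ and $y$, we obtain a second word, with eigenvalues $(i+1)_{n+1}/(l+1)_{n+1}$. The product of the two has eigenvalues $\chi(i)(i+1)_{n+1}$. Every function of $x_1\partial_1$ on $\D_n$ is therefore induced by a word of length $8(n+1)^2$.

\textit{Truncated multiplications.} Setting $x_1=1$ identifies $\D_n$ with the algebra $\mathbb{C}[x_2,\dots,x_d]/\mathfrak m^{n+1}$, where $\mathfrak m$ is the ideal generated by $x'=(x_2,\dots,x_d)$. Let $\mathcal M_\varphi$ be the multiplication by $\varphi$ in this algebra. Appendix \ref{app:B} shows that every $\varphi\in1+\mathfrak m$ is a product of $t\leq8\Delta_n/d$ factors $1+v_i\cdot x'$, with $t$ independent of $\varphi$. The operator $\partial_1^t$ annihilates the monomials of degree $n+t$ whose degree in $x'$ exceeds $n$. We thus have on $\D_n$
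\begin{equation}
\partial_1^{\,t}\prod_{i=1}^t(x_1+v_i\cdot x')=\Lambda\,\mathcal M_\varphi,\qquad \Lambda=(x_1\partial_1+1)_t,
\end{equation}
where $\Lambda$ is invertible.

\textit{Rank-one updates.} For $u\in\mathbb{C}^d$ and $\varphi\in\D_n$, let $\varphi\otimes\ev_u$ be the operator $\psi\mapsto\psi(u)\varphi$. We call $I+\varphi\otimes\ev_u$ an \textit{update} if $\varphi(u)\neq0$, that is, if its determinant $1+\varphi(u)$ differs from $1$. Conjugation by a linear change of variables sends words to words of the same length, so we may assume that $u=(1,0,\dots,0)$. Put $\hat\varphi=\varphi/\varphi(u)\in1+\mathfrak m$. Let $H$ multiply $x_1^n$ by $1+\varphi(u)$ and fix the other monomials. Then $H$ is a function of $x_1\partial_1$, and
\begin{equation}
I+\varphi\otimes\ev_u=\mathcal M_{\hat\varphi}\,H\,\mathcal M_{\hat\varphi^{-1}}
=\Lambda^{-1}\,(\Lambda\mathcal M_{\hat\varphi})\,(H\Lambda^{-1})\,(\Lambda\mathcal M_{\hat\varphi^{-1}}).
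\end{equation}
In view of \eqref{eq:dim}, every update on $\D_n$ is induced by a word of length at most
\begin{equation}\label{eq:update}
4t+16(n+1)^2\leq128\,\Delta_n/d.
\end{equation}

\subsection{Arbitrary transformations of qudit Dicke states}

We shall pass from generic to arbitrary group elements by a standard argument, used for instance in \cite{ye} for products of Toeplitz matrices. If $\Omega$ is a nonempty Zariski open subset of a connected algebraic group $\mathcal G$, then $\Omega$ meets $G\Omega^{-1}$ for every $G\in\mathcal G$, so that
\begin{equation}\label{eq:OO}
\Omega\,\Omega=\mathcal G.
\end{equation}

Let $T:\D_n\to\D_m$ be nonzero. Since $\ell(T^\dagger)=\ell(T)$, we may assume $n\leq m$, and also $m\geq1$. Choose a basis $(\psi_i)$ of $\ker T$ and points $w_i$ such that $\psi_i(w_j)=\delta_{ij}$. Then
\begin{equation}
\Pi=\prod_i(I-\psi_i\otimes\ev_{w_i})=I-\sum_i\psi_i\otimes\ev_{w_i}
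\end{equation}
is a projection with the same kernel as $T$, and a product of fewer than $\Delta_n$ updates. Extending $T$ injectively from the image of $\Pi$, we write $T=Y\Pi$ with $Y:\D_n\to\D_m$ injective.

Let $X:\D_n\to\D_m$ be the multiplication by $x_1^{m-n}$, and put $k=\Delta_n$. As $X$ and $Y$ are injective, the evaluation $E:\D_m\to\mathbb{C}^k$ at $k$ generic points $u_1,\dots,u_k$ makes both $EX$ and $EY$ invertible. The operator
\begin{equation}
G=I+(Y-X)(EX)^{-1}E
\end{equation}
satisfies $GX=Y$ and $\det G=\det(EY)/\det(EX)\neq0$. It belongs to the connected group $\mathcal G$ of invertible operators that fix $\ker E$ pointwise.

The elements of $\mathcal G$ are the invertible operators of the form $G_k$, where
\begin{equation}
G_j=I+\sum_{i=1}^j\varphi_i\otimes\ev_{u_i},\qquad \varphi_i\in\D_m.
\end{equation}
The conditions $\det G_j\neq0$ and $\det G_j\neq\det G_{j-1}$, for $1\leq j\leq k$, define a Zariski open subset $\Omega$ of $\mathcal G$. It is nonempty, since the choice $\varphi_i(u_j)=\delta_{ij}$ gives $\det G_j=2^j$. On $\Omega$, each
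$G_{j-1}^{-1}G_j=I+(G_{j-1}^{-1}\varphi_j)\otimes\ev_{u_j}$
is an update, so $G_k$ is a product of $k$ updates. By \eqref{eq:OO}, $G$ is a product of $2\Delta_n$ updates. From $T=GX\Pi$, \eqref{eq:update} and \eqref{eq:dim}, we obtain
\begin{equation}
\ell(T)\leq3\Delta_n\cdot128\,\frac{\Delta_m}{d}+m\leq400\,\frac{\Delta_n\Delta_m}{d},
\end{equation}
which proves Result 3.

\section{Some applications}\label{sec:6}

We record two consequences, one for gates and one for state preparation.

\subsection{Gates from a single collective measurement}

In the words of Section \ref{sec:3}, all additions come first. The symmetric projections are nested, so the new qubits can be appended together and tested once. Any unitary on $\D_n$ can thus be applied, in a heralded way, to an unknown symmetric state. One appends fewer than $(n+2)^2/2$ qubits in a product state, makes one measurement of the total angular momentum, and measures the appended qubits one by one. For almost every unitary, $\lceil n(n+2)/2\rceil$ appended qubits suffice, and no sequence of the two protocols uses fewer.

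In \cite{BV}, the fixed points of one addition combined with one removal were found to have Krawtchouk polynomials as coefficients. With longer words, any basis of $\D_n$ can be made to consist of fixed points, with prescribed nonzero eigenvalues.

\subsection{Preparation of symmetric qudit states}

A symmetric state of $m$ qudits is equivalent to a state of $m$ bosons in $d$ modes. For $d\geq3$, additions alone only produce the products of linear forms. Kopylov et al.\ \cite{kopylov} showed that subtractions lead outside this class and studied particular targets. Aralov et al.\ \cite{aralov} reach every state by means of an ancillary mode. Their construction from a Waring decomposition uses about $m\Delta_m/d$ additions for a generic state with $m\geq3$, and they reduce the minimization of this number in their scheme to another decomposition problem.

The case $n=0$ of \eqref{eq:R3} shows that additions and subtractions on the $d$ modes themselves reach every state in $O(\Delta_m/d)$ steps. This order is optimal for generic states in the present model. It is smaller than that of the Waring construction by a factor of order $m$.

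\section{Conclusion}\label{sec:7}

We have determined the transformations that are obtained by composing the protocols of \cite{BV}. Between two given symmetric subspaces, the linear combinations that generate $W(2)$ add nothing, since every linear map is already a single product. The minimal length of this product was found exactly for generic maps, for Dicke and $q$-Dicke states alike, and up to an absolute constant for qudits. The best success probability of a generic unitary was shown to be $\exp[-\Theta(n\log n)]$.

Some constants remain undetermined. For qubits, the largest value of $\ell(T)$ is only located between $L_0$ and $L_0+n+m+2$. The coefficient of $n\log n$ in $-\log p(U)$ is only located between $1$ and $12$, and the words that give the lower bound on $p(U)$ are longer than the shortest ones by a constant factor. For $d\geq3$, we do not know whether the parameter count in \eqref{eq:R3} is asymptotically attained. Finally, our bounds concern exact implementations by sequences fixed in advance. It would be of interest to know how much is gained by allowing errors, or by keeping the failed outcomes and adapting the later steps to them.

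\appendix

\section{Size of the coefficients of a triangular word}\label{app:A}

Let $n\geq1$, $M=2n+1$ and $N=M^2$. Assume that $|R_k(j)|\leq\varepsilon$ for $1\leq k\leq M$ and $N-n\leq j\leq N$, with the constants of \eqref{eq:eps}. We show that $\theta\geq e^{-2}$.

In this range, $j-k+1\geq N-n-M+1\geq M^2/2$. Every ratio of values of $\lambda$ in \eqref{eq:Rk} and \eqref{eq:vdm} thus lies between $1$ and $(1+2/M)^M\leq e^2$. By \eqref{eq:gap}, consecutive nodes $\rho_k(j)$ are at least $1/(2M^3)$ apart. If a polynomial of degree at most $n$ is bounded by $\eta$ at these $n+1$ nodes, the Lagrange formula bounds its coefficients by
\begin{equation}\label{eq:lagr}
\eta\sum_{l=0}^n\frac{(1+e^2)^n(2M^3)^n}{l!\,(n-l)!}\leq C_1\eta.
\end{equation}

Put $\sigma=1/(2C_1C_2)$. Since $n!\leq M^n$, we have $\sigma\leq M^{-2n-4}$, and so $\sigma\leq M^{-M}$ and $M^2\sigma\leq1$. Suppose that $|c_{t,k'}|\leq\sigma$ for all $t$ and all $1\leq k'<k$. Each term of $Q_k(j)$ has at least two nonzero indices $k_t$, whence
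\begin{equation}
|Q_k(j)|\leq e^{2n+2}\sum_{l\geq2}\binom{n+1}{l}(M\sigma)^l\leq e^{2n+2}\sum_{l\geq2}\frac{(M^2\sigma)^l}{l!}\leq C_2\sigma^2.
\end{equation}
Equations \eqref{eq:vdm} and \eqref{eq:lagr} then give $|c_{t,k}|\leq C_1(\varepsilon+C_2\sigma^2)=\sigma$. By induction, $|c_{t,k}|\leq\sigma\leq M^{-k}$ for all $1\leq k\leq M$.

If $x+\zeta y$, with $\zeta\neq0$, divides $\sum_kc_{t,k}x^{M-k}y^k$, then $1\leq\sum_{k=1}^M|c_{t,k}||\zeta|^{-k}$. This forces $|\zeta|<2/M$, and we conclude that
\begin{equation}
\theta\geq(1+4/M^2)^{-M(n+1)/2}\geq e^{-2}.
\end{equation}

\section{Factorization of truncated polynomials}\label{app:B}

We use the Alexander--Hirschowitz theorem \cite{AH,BO}. It states that vanishing to second order at $k$ generic points imposes $\min(kd,\Delta_n)$ independent conditions on the polynomials of degree at most $n$ in $d-1$ variables. The only exceptions are $n=2$ with $2\leq k\leq d-1$, and
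\begin{equation}
(n,d,k)=(4,3,5),\ (4,4,9),\ (4,5,14),\ (3,5,7).
\end{equation}
For $n\geq1$, the value $k=\lfloor2\Delta_n/d\rfloor$ is never exceptional and satisfies $kd\geq\Delta_n$. There are hence points $v_1,\dots,v_k\in\mathbb{C}^{d-1}$ such that no nonzero polynomial of degree at most $n$ vanishes at all of them together with its gradient.

In the algebra $\mathbb{C}[x']/\mathfrak m^{n+1}$, the logarithm is an isomorphism of algebraic groups from $1+\mathfrak m$ to $\mathfrak m$. Consider the map
\begin{equation}\label{eq:log}
(v_1,\dots,v_{2k})\longmapsto\sum_{i=1}^{2k}\log(1+v_i\cdot x')\in\mathfrak m.
\end{equation}
The formula $\Phi(v)=\xi\big(\log(1+v\cdot x')\big)$ identifies the linear functionals $\xi$ on $\mathfrak m$ with the polynomials $\Phi$ of degree at most $n$ such that $\Phi(0)=0$. A functional annihilates the image of the differential of \eqref{eq:log} if and only if $\nabla\Phi(v_i)=0$ for all $i$.

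Take $v_1,\dots,v_k$ as above and $v_{k+i}=(1+\eta)v_i$. For $\eta\neq0$, these conditions are equivalent to
\begin{equation}
\nabla\Phi(v_i)=0,\qquad \frac{\nabla\Phi((1+\eta)v_i)-\nabla\Phi(v_i)}{\eta}=0,\qquad 1\leq i\leq k.
\end{equation}
This is a linear system for $\Phi$ whose coefficients are polynomial in $\eta$. At $\eta=0$, it says that $\nabla\Phi$ and $\mathcal E\nabla\Phi$ vanish at each $v_i$, where $\mathcal E=v\cdot\nabla$ is the Euler operator. Then $\mathcal E\Phi$ and its gradient $\nabla\Phi+\mathcal E\nabla\Phi$ vanish at each $v_i$. It follows that $\mathcal E\Phi=0$, and so $\Phi=0$.

The system thus has only the zero solution for small $\eta\neq0$ as well, and the differential of \eqref{eq:log} is onto at the corresponding point. The products of $2k$ factors $1+v\cdot x'$ consequently contain a nonempty Zariski open subset of $1+\mathfrak m$. By \eqref{eq:OO}, every element of $1+\mathfrak m$ is a product of $t=4k\leq8\Delta_n/d$ such factors.

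\end{document}
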